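\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\xo}{x_{opt}}
\newcommand{\xt}{\tilde{x}_{opt}}
\newcommand{\bp}{b^{\perp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Faster Least Squares Approximation from Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A least squares problem with $n$ constraints and $d$ variables can be solved exactly in $O(nd^2)$ time. Drineas, Mahoney, Muthukrishnan, and Sarl\'os showed that $O(nd\ln d)$ time is enough for a relative-error approximation once $n$ exceeds roughly $d^2$. Existing proofs that cover this range use matrix concentration inequalities, nets, or estimates of high moments. We give a short, self-contained proof whose only tail bound is Markov's inequality. The new step bounds the smallest eigenvalue of an average of independent positive semidefinite matrices. We replace the matrices by contractions and expand a power of their average into words; a new letter shrinks a word in mean square, and a repeated letter cannot enlarge it. The accuracy, the success probability, and the running time, including its dependence on the error parameter, are at least as good as in the original theorem, and the assumption $n\le e^d$ is not needed.
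\end{abstract}

\section{Introduction}

Given $A\in\R^{n\times d}$ and $b\in\R^n$ with $n\gg d$, the least squares problem is to find a vector that attains
\begin{equation}\label{eq:ls}
\Z=\min_{x\in\R^d}\|Ax-b\|_2 .
\end{equation}
The minimizers are the solutions of the normal equations $A^TAx=A^Tb$. The shortest of them is $\xo=A^\dagger b$, where $A^\dagger$ is the pseudoinverse, and direct methods compute it in $O(nd^2)$ time. Drineas, Mahoney, Muthukrishnan, and Sarl\'os~\cite{DMMS} proved that $\xo$ can be approximated much faster, by multiplying $A$ and $b$ by a random matrix with few rows and solving the smaller problem. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Our results}

The following is Theorem~1 of~\cite{DMMS}, with an explicit running time. As in that paper we take $A$ to have rank $d$; a remark in Section~\ref{sec:structural} removes this assumption.

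\begin{theorem}\label{thm:main}
Let $A\in\R^{n\times d}$, $b\in\R^n$, and $\epsilon\in(0,1)$. There is a randomized algorithm whose output $\xt$ satisfies both of the following bounds with probability at least $0.8$. First,
\begin{equation}\label{eq:res}
\|A\xt-b\|_2\le(1+\epsilon)\Z .
\end{equation}
Second, if $\kappa(A)$ is the condition number of $A$ and $\|A\xo\|_2\ge\gamma\|b\|_2$ with $\gamma\in(0,1]$, then
\begin{equation}\label{eq:sol}
\|\xo-\xt\|_2\le\sqrt{\epsilon}\,\kappa(A)\sqrt{\gamma^{-2}-1}\,\|\xo\|_2 .
\end{equation}
The running time is
\begin{equation}\label{eq:time}
O\left(nd\ln d+d^3\ln d+d^3/\epsilon\right),
\end{equation}
which for fixed $\epsilon$ is $O(nd\ln d)$ whenever $n=\Omega(d^2)$.
\end{theorem}

The running time is made precise in Theorems~2 and~3 of~\cite{DMMS}, for a sampling algorithm and a projection algorithm. When $n\le e^d$, the two bounds given there are
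\[
O\left(nd\ln\frac d\epsilon+d^3\ln d\ln n+\frac{d^3\ln n}{\epsilon}\right)
\qquad\text{and}\qquad
O\left(nd\ln\frac d\epsilon+\frac{d^3}{\epsilon}\right).
\]
Up to a constant factor, (\ref{eq:time}) never exceeds the first. It does not exceed the second when $n=\Omega(d^2)$. This includes the whole range in which the projection algorithm is defined, since that algorithm uses a probability $q=\Omega(d^2\ln n/n)$.

Our algorithm stacks $O(\ln d)$ independent CountSketch matrices, and its analysis has three steps. Lemma~\ref{lem:structural} applies the normal equations, Lemma~\ref{lem:variance} computes one variance, and Lemma~\ref{lem:words} turns that variance into a lower bound on the smallest eigenvalue. The first two steps are standard. Our contribution is the proof of the third, which takes the place of the matrix concentration inequality. All three are proved in full.

Theorem~\ref{thm:main} leaves the choice of algorithm free. As a supplement, Theorem~\ref{thm:hadamard} also recovers the accuracy guarantees for the two particular algorithms of~\cite{DMMS}, under weaker conditions on their parameters and again with no tail bound other than Markov's.

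\subsection{Related work}

Four groups of earlier results bear on our proof.
\begin{itemize}
\item First, there are the proofs based on the Randomized Hadamard Transform~\cite{AC06}. The analysis in~\cite{DMMS}, which builds on~\cite{DMM06,Sar06}, bounds all row norms after the transform by a subgaussian tail estimate. It then applies either a matrix concentration inequality of Oliveira~\cite{Oli10}, or Matou\v{s}ek's sparse projection lemma~\cite{Mat08} together with a net. Later treatments~\cite{Tro11,DM17} also rest on matrix concentration, whose standard proofs use the Golden--Thompson inequality~\cite{AW02} or Lieb's concavity theorem~\cite{Tro12}. Our Lemma~\ref{lem:structural} is the structural result of~\cite{DMMS}.

\item Second, Clarkson and Woodruff~\cite{CW13} showed that a single CountSketch~\cite{CCF02} can be used. Nelson and Nguyen~\cite{NN13} and Meng and Mahoney~\cite{MM13} reduced its analysis to a second moment calculation, which is our Lemma~\ref{lem:variance}; see also~\cite{Woo14}. This is the simplest earlier argument that we know, but it proves less. It needs order $d^2$ rows and gives time $O(nd+d^4+d^3/\epsilon)$. That is $O(nd\ln d)$ only for $n=\Omega(d^3/\ln d)$, and at $n=d^2$ it is no faster than an exact method. Lemma~\ref{lem:words} is all that we add in order to reach the full range.

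\item Third, the stacked sketch, now called SparseStack, is due to Kane and Nelson~\cite{KN14}, and neither our algorithm nor the bound~(\ref{eq:time}) is new. The closest result is that of Cohen~\cite{Coh16}, who used trace inequalities to obtain subspace embeddings with $O(d\ln d)$ rows and $O(\ln d)$ nonzeros per column. Sharper bounds now exist, with considerably longer proofs, based on Gaussian comparison~\cite{Tro26a,CEMT25,Tro26b}, on an operator model for high moments~\cite{Hei26}, or on nets and minimax duality~\cite{BBG26}. Cama\~no, Epperly, Meyer, and Tropp~\cite{CEMT25} developed the point of view that only the lower end of the spectrum matters. Townsend and Wang~\cite{TW26} showed that relative error requires some further condition, such as~(\ref{eq:c2}) below.

\item Fourth, the ingredients of Lemma~\ref{lem:words} have precedents. Products of \emph{independent} random contractions decay in mean square; this is the analysis of the randomized Kaczmarz method by Strohmer and Vershynin~\cite{SV09}, and see also~\cite[Section~7]{HNTW}. Expanding a power into words and exploiting letters that occur only once is familiar from the work of Broder and Shamir~\cite{BS87} and of Alon and Roichman~\cite{AR94} on random graphs. Up to constants, the \emph{statement} of Lemma~\ref{lem:words} follows from the matrix Laplace transform method~\cite{Tro12,Tro26a}. We have not seen elsewhere the proof given here, in which a truncation makes repeated letters harmless.
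\end{itemize}

\subsection{Empirical performance}

We report no experiments, and our constants are chosen to keep the arithmetic easy. The experiments in~\cite{CEMT25} indicate that the stacked sketch works well in practice with far fewer blocks than we use.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structural} reduces the accuracy bounds to two conditions on the sketch, and Section~\ref{sec:main} verifies them, which finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:hadamard} and the Appendix contain the supplement on the algorithms of~\cite{DMMS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. The Euclidean and spectral norms are denoted by $\|\cdot\|_2$, and the Frobenius norm by $\|\cdot\|_F$. The columns of $U\in\R^{n\times d}$ form an orthonormal basis of the column space of $A$. The optimal residual is $\bp=b-A\xo$, so that $U^T\bp=0$ and $\|\bp\|_2=\Z$. The condition number is $\kappa(A)=\sigma_{\max}(A)/\sigma_{\min}(A)$. Arithmetic operations and draws of scalar random variables have unit cost, and inside $O(\cdot)$ we read $\ln d$ as $\ln(2d)$.

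\subsection{Linear algebra and probability background}

For symmetric matrices, $B\preceq B'$ means that $B'-B$ is positive semidefinite, and $\lambda_{\min}(B)$ is the smallest eigenvalue. The positive part $B_+$ is obtained from $B$ by keeping its eigenvectors and replacing its negative eigenvalues by zero. Comparing eigenvalues shows that $B\preceq B_+$ and $(B_+)^2\preceq B^2$. We also use the inequality $\|BP\|_F\le\|B\|_2\|P\|_F$. From probability we need the union bound and Markov's inequality, $\Prb[Y\ge y]\le\E[Y]/y$ for $Y\ge0$ and $y>0$.

\subsection{The CountSketch matrix}

An $m\times n$ \emph{CountSketch} is the random matrix $S$ whose $i$-th column is $\xi_ie_{h(i)}$. Here $e_1,\dots,e_m$ is the standard basis of $\R^m$, and the signs $\xi_i\in\{-1,1\}$ and the indices $h(i)\in[m]$ are all uniform and independent. Each column has one nonzero entry, so $Sx$ can be computed in $O(n+m)$ time.

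\section{A structural result for sketched problems}\label{sec:structural}

Let $X$ be any matrix with $n$ columns, and let $\xt=(XA)^\dagger Xb$, which minimizes $\|X(Ax-b)\|_2$. Set
\[
M=U^TX^TXU,\qquad g=U^TX^TX\bp .
\]
Following~\cite{DMMS}, we ask that for some $\alpha>0$,
\begin{align}
M&\succeq\alpha I,\label{eq:c1}\\
\|g\|_2^2&\le\alpha^2\epsilon\Z^2.\label{eq:c2}
\end{align}

\begin{lemma}\label{lem:structural}
Conditions (\ref{eq:c1}) and (\ref{eq:c2}) imply (\ref{eq:res}) and (\ref{eq:sol}).
\end{lemma}

\begin{proof}
Write $A(\xt-\xo)=Uz$, so that $A\xt-b=Uz-\bp$. Then $z$ minimizes $\|X(Uz-\bp)\|_2$, and the normal equations read $Mz=g$. The two conditions give $\|z\|_2^2\le\epsilon\Z^2$. By orthogonality, $\|A\xt-b\|_2^2=\|z\|_2^2+\Z^2\le(1+\epsilon)\Z^2$, which implies (\ref{eq:res}). For (\ref{eq:sol}), combine $\|\xt-\xo\|_2\le\|z\|_2/\sigma_{\min}(A)$ with
\[
\Z^2=\|b\|_2^2-\|A\xo\|_2^2\le(\gamma^{-2}-1)\,\sigma_{\max}^2(A)\,\|\xo\|_2^2 .\qedhere
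\]
\end{proof}

\noindent\textbf{Remark:} If $A\ne0$ has rank less than $d$, then $U$ has fewer columns, which only improves the estimates of Section~\ref{sec:main}. Under (\ref{eq:c1}) the matrices $XA$ and $A$ have the same kernel, so $\xt-\xo$ lies in the row space of $A$. The proof above then applies with $\sigma_{\min}(A)$ the smallest nonzero singular value.

\section{A hashing-based randomized algorithm}\label{sec:main}

\subsection{The algorithm and its guarantee}

\begin{framed}
\noindent\textbf{Algorithm 1.}

\smallskip
\noindent\textbf{Input:} $A\in\R^{n\times d}$, $b\in\R^n$, and $\epsilon\in(0,1)$.

\noindent\textbf{Output:} $\xt\in\R^d$.
\begin{enumerate}
\item Set $t=\lceil\log_2(10d)\rceil$, $\;p=16t$, and $m=\left\lceil\max\{32d,\ 80d/(\epsilon p)\}\right\rceil$.
\item Draw independent $m\times n$ CountSketch matrices $S_1,\dots,S_p$.
\item Let $X\in\R^{pm\times n}$ consist of the blocks $S_1/\sqrt p,\dots,S_p/\sqrt p$, one above another.
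\item Return $\xt=(XA)^\dagger Xb$.
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:stack}
Algorithm 1 runs in time (\ref{eq:time}), and its output satisfies (\ref{eq:res}) and (\ref{eq:sol}) with probability at least $0.8$.
\end{theorem}

This implies Theorem~\ref{thm:main}. We will show that each of the two conditions, with $\alpha=1/2$, fails with probability at most $0.1$.

\subsection{The effect of one CountSketch}

\begin{lemma}\label{lem:variance}
If $S$ is an $m\times n$ CountSketch and $y\in\R^n$, then $U^T(S^TS-I)y$ has mean zero, and
\[
\E\|U^T(S^TS-I)y\|_2^2\le\frac{2d}{m}\|y\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $u$ be a column of $U$. The diagonal entries of $S^TS$ equal one, so
\[
u^T(S^TS-I)y=\sum_{i<j}\xi_i\xi_j\,\mathbf 1_{\{h(i)=h(j)\}}\,(u_iy_j+u_jy_i).
\]
Because of the signs, the terms have mean zero and are uncorrelated. The second moment is therefore
\[
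\frac1m\sum_{i<j}(u_iy_j+u_jy_i)^2\le\frac2m\sum_{i\ne j}u_i^2y_j^2\le\frac2m\|y\|_2^2 .
\]
Now sum over the $d$ columns of $U$.
\end{proof}

\subsection{Satisfying condition (\ref{eq:c1})}

\begin{lemma}\label{lem:words}
Let $t$ be a positive integer and $p=16t$. Let $M_1,\dots,M_p$ be independent random positive semidefinite $d\times d$ matrices with $\E[(I-M_j)^2]\preceq I/16$ for all $j$. Then
\[
\Prb\Big[\lambda_{\min}\Big(\frac1p\sum_{j=1}^pM_j\Big)\le\frac12\Big]\le d\,2^{-t}.
\]
\end{lemma}

\begin{proof}
Let $C_j=(I-M_j)_+$ and $C=\frac1p\sum_jC_j$. Then $\E[C_j^2]\preceq I/16$, and $\|C_j\|_2\le1$ because $M_j\succeq0$. Also $C\succeq I-\frac1p\sum_jM_j$. So on the event in question $C$ has an eigenvalue of at least $1/2$, and $\|C^t\|_F^2\ge4^{-t}$. By Markov's inequality it suffices to show that $\E\|C^t\|_F^2\le d\,8^{-t}$.

For a word $w=(j_1,\dots,j_s)\in[p]^s$, let $P_w=C_{j_s}\cdots C_{j_1}$. Let $F_s$ be the average of $\E\|P_w\|_F^2$ over all words of length $s$, so that $F_0=\|I\|_F^2=d$. Fix $w$ and append a letter $j$.
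\begin{itemize}
\item If $j$ occurs in $w$, which is the case for at most $s$ of the $p$ letters, we use only that $\|C_jP_w\|_F\le\|P_w\|_F$.
\item If $j$ does not occur in $w$, then $C_j$ is independent of $P_w$, and
\[
\E\|C_jP_w\|_F^2=\E\tr\big(P_w^T\,\E[C_j^2]\,P_w\big)\le\tfrac1{16}\,\E\|P_w\|_F^2 .
\]
\end{itemize}
Hence $F_{s+1}\le(s/p+1/16)F_s\le F_s/8$ for $s<t$. Finally, $C^t$ is the average of $P_w$ over all words of length $t$, so convexity of $\|\cdot\|_F^2$ gives $\E\|C^t\|_F^2\le F_t\le d\,8^{-t}$.
\end{proof}

In Algorithm 1 we have $M=\frac1p\sum_jM_j$ with $M_j=U^TS_j^TS_jU\succeq0$. For a unit vector $v\in\R^d$, Lemma~\ref{lem:variance} with $y=Uv$ gives
\[
v^T\,\E[(I-M_j)^2]\,v=\E\|U^T(S_j^TS_j-I)Uv\|_2^2\le\frac{2d}m\le\frac1{16}.
\]
By Lemma~\ref{lem:words}, condition (\ref{eq:c1}) with $\alpha=1/2$ fails with probability at most $d\,2^{-t}\le0.1$.

\medskip
\noindent\textbf{Remark:} If one expands a power of $I-M$ itself, repeated letters call for high moments of the $M_j$, since $I-M_j$ can have large negative eigenvalues. Those eigenvalues can only help a lower bound on $M$. Discarding them leaves a contraction, and then a second moment is enough.

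\subsection{Satisfying condition (\ref{eq:c2})}

Since $U^T\bp=0$, we have $g=\frac1p\sum_jU^T(S_j^TS_j-I)\bp$. The terms are independent, so Lemma~\ref{lem:variance} with $y=\bp$ gives
\[
\E\|g\|_2^2\le\frac{2d}{pm}\Z^2\le\frac{\epsilon\Z^2}{40}.
\]
By Markov's inequality, condition (\ref{eq:c2}) with $\alpha=1/2$ fails with probability at most $0.1$. (If $\Z=0$, then $g=0$ and the condition always holds.)

\subsection{Completing the proof of Theorem~\ref{thm:stack}}

Both conditions hold with probability at least $0.8$, and Lemma~\ref{lem:structural} then gives (\ref{eq:res}) and (\ref{eq:sol}). The matrix $X$ has $pn=O(n\ln d)$ nonzero entries and $pm=O(d\ln d+d/\epsilon)$ rows. Drawing it and forming $XA$ and $Xb$ takes $O(pnd+pmd)$ time, and solving the smaller problem takes $O(pmd^2)$ time. The total is (\ref{eq:time}). This proves Theorems~\ref{thm:stack} and~\ref{thm:main}.\qed

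\section{The two Hadamard-based algorithms}\label{sec:hadamard}

Nothing from here on is needed for Theorem~\ref{thm:main}. We show that the algorithms of~\cite{DMMS} can be analyzed by equally elementary means.

\subsection{The algorithms and their guarantee}

Pad with zero rows so that $n$ is a power of two. Let $H$ be the orthogonal $n\times n$ Walsh--Hadamard matrix, whose entries are $\pm n^{-1/2}$, and let $D$ be a diagonal matrix of independent uniform signs. Both algorithms return $(XA)^\dagger Xb$.
\begin{itemize}
\item In the \emph{sampling algorithm}, $X$ consists of $r$ rows of $\sqrt{n/r}\,HD$, chosen uniformly and independently.
\item In the \emph{projection algorithm}, $X=THD$. The entries of $T\in\R^{k\times n}$ are independent; each takes the values $\pm(kq)^{-1/2}$ with probability $q/2$ apiece and is zero otherwise.
\end{itemize}

\begin{theorem}\label{thm:hadamard}
Let $\epsilon\in(0,1)$. The bounds (\ref{eq:res}) and (\ref{eq:sol}) hold with probability at least $0.8$
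\begin{enumerate}
\item[(a)] for the sampling algorithm, if $r\ge\max\{5632\,d\lceil\log_2(100d)\rceil,\ 100d/\epsilon\}$;
\item[(b)] for the projection algorithm, if $k\ge\max\{2400d,\ 60d/\epsilon\}$ and $\min\{1,100d/n\}\le q\le1$.
\end{enumerate}
The sampling algorithm takes $O(nd\ln r+rd^2)$ time. With the smallest permitted $k$ and $q$, the projection algorithm takes $O(nd\ln(d/\epsilon)+d^3/\epsilon)$ expected time.
\end{theorem}

\noindent\textbf{Remark:} With $\ell=\ln(40nd)>3.68$, the parameters in~\cite{DMMS} satisfy
\[
r\ge\max\{48^2d\ell\ln(10^4d\ell),\ 40d\ell/\epsilon\},\qquad
k\ge\max\{118^2d,\ 60d/\epsilon\},\qquad q\ge32d\ell/n,
\]
where we take their unspecified large constants to be at least one. These values meet our hypotheses, because $48^2\ell\ln2>5632$ and $32\ell>100$.

\subsection{The effect of the Randomized Hadamard Transform}

Let $\eta_i^T$ be the $i$-th row of $\sqrt n\,HD$, and put $a_i=U^T\eta_i$ and $\beta_i=\eta_i^T\bp$. Since $HD$ is orthogonal,
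\begin{equation}\label{eq:iso}
\frac1n\sum_ia_ia_i^T=I\qquad\text{and}\qquad\sum_i\beta_ia_i=0\qquad\text{for every }D.
\end{equation}
Each $\eta_i^T$ is a row of independent signs, that is, a CountSketch with $m=1$. As $\beta_ia_i=U^T(\eta_i\eta_i^T-I)\bp$, Lemma~\ref{lem:variance} gives
\begin{equation}\label{eq:cross}
\E\big[\beta_i^2\|a_i\|_2^2\big]\le2d\Z^2 .
\end{equation}
We need no bound on the largest $\|a_i\|_2$. The following average serves instead.

\begin{lemma}\label{lem:flat}
Let $L=\big\|\frac1n\sum_i\|a_i\|_2^2\,a_ia_i^T\big\|_2$. Then $\Prb[L>(2+\theta)d]\le2/\theta$ for every $\theta>0$.
\end{lemma}

\begin{proof}
Every $a\in\R^d$ satisfies $(\|a\|_2^2-2d)\,aa^T\preceq(\|a\|_2^2-d)^2I$, since the only eigenvalue on the left that can be nonzero is $\|a\|_2^4-2d\|a\|_2^2$. Averaging and using (\ref{eq:iso}), we get
\[
L\le2d+\frac1n\sum_i(\|a_i\|_2^2-d)^2 .
\]
Now $\|a_i\|_2^2-d=2\sum_{j<l}(UU^T)_{jl}\,\eta_{ij}\eta_{il}$ is a sum of uncorrelated terms of mean zero, so its second moment is at most $2\|UU^T\|_F^2=2d$. Apply Markov's inequality.
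\end{proof}

\subsection{Proof of Theorem~\ref{thm:hadamard}}

\subsubsection{The sampling algorithm}

Here $M$ and $g$ are the averages of $a_ia_i^T$ and $\beta_ia_i$ over the $r$ sampled indices. Let $t=\lceil\log_2(100d)\rceil$, $p=16t$, and $m=\lfloor r/p\rfloor\ge352d$. Split the first $pm$ samples into $p$ groups of size $m$, and let $M_j$ be the average of $a_ia_i^T$ over group $j$.

By Lemma~\ref{lem:flat}, $L\le22d$ except with probability $0.1$. Given any such $D$, the $M_j$ are independent, and (\ref{eq:iso}) gives
\[
\E[(I-M_j)^2\mid D]=\frac1m\Big(\frac1n\sum_i\|a_i\|_2^2\,a_ia_i^T-I\Big)\preceq\frac Lm\,I\preceq\frac1{16}I .
\]
By Lemma~\ref{lem:words}, except with a further probability of $0.01$,
\[
M\succeq\frac mr\sum_jM_j\succeq\frac{pm}{2r}\,I\succeq\frac{m}{2(m+1)}\,I\succeq0.49\,I .
\]
For every $D$, the terms of $g$ are conditionally independent with mean zero. Averaging over $D$ and using (\ref{eq:cross}), we get $\E\|g\|_2^2\le2d\Z^2/r\le\epsilon\Z^2/50$. So (\ref{eq:c2}) with $\alpha=0.49$ fails with probability at most $1/(50\cdot0.49^2)<0.09$. The three failure probabilities add up to less than $0.2$, and Lemma~\ref{lem:structural} proves~(a).

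\subsubsection{The projection algorithm}

Part (b) has no factor $\ln d$ in the number of rows, so we use the following lemma in place of Lemma~\ref{lem:words}. It is proved in the Appendix.

\begin{lemma}\label{lem:barrier}
Let $y_1,\dots,y_k$ be independent copies of a random vector $y\in\R^d$ with $\E[yy^T]=I$ and $\E(v^Ty)^4\le K$ for all unit vectors $v$. Then $\frac1k\sum_iy_iy_i^T\succeq I/3$ with probability at least $1-12Kd/k$.
\end{lemma}

Let $\tau^T$ be a row of $\sqrt k\,T$. Its entries are independent and symmetric, with $\E\tau_i^2=1$ and $\E\tau_i^4=1/q$. In a product of four entries, only paired indices contribute to the expectation. Hence, for fixed $x,z\in\R^n$,
\begin{equation}\label{eq:fourth}
\E\big[(\tau^Tx)^2(\tau^Tz)^2\big]=\|x\|_2^2\|z\|_2^2+2(x^Tz)^2+\Big(\frac1q-3\Big)\sum_ix_i^2z_i^2 .
\end{equation}
The hypothesis on $q$ gives $1/q-3\le n/(100d)$. Let $V=HDU$ and $c=HD\bp$, whose rows are $a_i^T/\sqrt n$ and $\beta_i/\sqrt n$, and let $y=V^T\tau$. Given $D$, the quantities $M$ and $g$ are averages of $k$ independent copies of $yy^T$ and $(\tau^Tc)y$, whose means are $I$ and $V^Tc=0$.

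By Lemma~\ref{lem:flat}, $L\le100d$ except with probability $1/49$. For such $D$ and a unit vector $v$, equation (\ref{eq:fourth}) with $x=z=Vv$ gives
\[
\E[(v^Ty)^4\mid D]\le3+\frac1{100d}\cdot\frac1n\sum_i(a_i^Tv)^4\le3+\frac L{100d}\le4 .
\]
By Lemma~\ref{lem:barrier}, $M\succeq I/3$ except with a further probability of $48d/k\le0.02$.

Next apply (\ref{eq:fourth}) with $z=c$ and $x$ a column of $V$. Summing over the columns, averaging over $D$, and using (\ref{eq:cross}), we get
\[
\E\|g\|_2^2\le\frac1k\Big(d\Z^2+\frac1{100d}\cdot\frac1n\sum_i\E\big[\beta_i^2\|a_i\|_2^2\big]\Big)\le\frac{1.02\,d\Z^2}{k}.
\]
So (\ref{eq:c2}) with $\alpha=1/3$ fails with probability at most $9\cdot1.02/60=0.153$. Since $1/49+0.02+0.153<0.2$, Lemma~\ref{lem:structural} proves~(b).

\subsubsection{Running times}

Any $r$ prescribed entries of $Hx$ can be computed in $O(n\ln(r+1))$ time, as observed by Ailon and Liberty~\cite{AL08}. Indeed, level $j$ of the usual recursion has $2^j$ subproblems of size $n/2^j$, and at most $r$ of them are needed. Applying this to the $d+1$ columns of $D[A\ b]$ and then solving the smaller problem gives the bound for sampling.

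The matrix $T$ has $nkq$ nonzero entries in expectation. They can be generated in time proportional to their number by drawing the geometric gaps between them. By concavity of the logarithm, the required rows of $HD[A\ b]$ cost $O(nd\ln(nkq+2))$ in expectation. Multiplying by $T$ costs $O(nkqd)$ in expectation, and solving the smaller problem costs $O(kd^2)$. With $k=O(d/\epsilon)$ and $nq\le100d$, the total is $O(nd\ln(d/\epsilon)+d^3/\epsilon)$.\qed

\medskip
\noindent\textbf{Remark:} The term $nkqd$ does not appear in the count in~\cite{DMMS}. Our smaller value of $q$ is what lets us absorb it, and we claim the running time only for that value.

\section{Appendix}

\subsection{The proof of Lemma~\ref{lem:barrier}}

Bounds of this type are due to Srivastava and Vershynin~\cite{SV13} and Oliveira~\cite{Oli16}. Like~\cite{SV13}, we use the barrier potential of Batson, Spielman, and Srivastava~\cite{BSS12}, and like Lee and Sun~\cite{LS15} we control it in expectation.

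Note that $K\ge1$. Call a symmetric matrix $B$ \emph{good} if it is positive definite and $\tr B^{-1}\le1/(2K)$. If $B$ is good, then $B\succeq2I$, so $R=(B-I/2)^{-1}$ is positive definite and $\tr R\le2\tr B^{-1}\le1/K$. Let $v$ be a unit vector. Diagonalizing $R$ and applying the Cauchy--Schwarz inequality to each term gives $\E[(v^Ty)^2\,y^TRy]\le K\tr R\le1$. A second application gives
\[
\E\frac{(v^Ty)^2}{1+y^TRy}\ge\frac{\big(\E(v^Ty)^2\big)^2}{\E[(v^Ty)^2(1+y^TRy)]}\ge\frac12 .
\]
We use this bound for each eigenvector $v$ of $R$. By the Sherman--Morrison formula,
\begin{align*}
\E\tr(B-I/2+yy^T)^{-1}
&=\tr R-\E\frac{y^TR^2y}{1+y^TRy}\\
&\le\tr\big(R-R^2/2\big)\le\tr\big(R(I+R/2)^{-1}\big)=\tr B^{-1}.
\end{align*}

Now let $B_0=(k/6)I$. For $s=1,\dots,k$, let $B_s=B_{s-1}-I/2+y_sy_s^T$ if $B_{s-1}$ is good, and $B_s=B_{s-1}$ otherwise. Every $B_s$ is positive definite, and the inequality above gives $\E\tr B_k^{-1}\le\tr B_0^{-1}=6d/k$. By Markov's inequality, $B_k$ is good with probability at least $1-12Kd/k$. In that case all $k$ updates were made, so $B_k=\sum_sy_sy_s^T-(k/3)I$, and this matrix is positive definite.\qed

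\end{document}
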